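# Proof of Arbitrarily Deep Coherence Resonance in a Chaotic Chua Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence resonance is the appearance of a nearly periodic signal in an unforced nonlinear system at an intermediate noise intensity. It has been measured in a Chua circuit with two chaotic attractors and explained there by heuristic models. This paper proves that it occurs in the Chua equations themselves, and that it can be arbitrarily pronounced. We take a three-segment diode with a steep central segment, and white noise in the inductor branch. Without noise there are two separate attracting sets, which are chaotic for a set of parameters of positive measure. For weak noise, the relative fluctuation of the residence times stays above a positive constant. For intermediate noise it tends to zero as the segment becomes steeper, and the minimum of the autocorrelation function tends to $-1$. For stronger noise it rises to $3/\sqrt{14}$, along a curve that we compute.

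## Introduction

Noise usually blurs a signal, but in a nonlinear system it can also create order. The best known case is *stochastic resonance*, in which the right amount of noise makes a bistable system follow a periodic force too weak to switch it [1,2]. The two states need not be fixed points. Anishchenko, Safonova and Chua found the effect in a model of the Chua circuit with two chaotic attractors [3], and it was later measured in the circuit itself [4,5].

In *coherence resonance* there is no periodic force [6,7]. Pikovsky and Kurths explained it by dividing the interval between two pulses into a refractory stage and a random waiting time [7]. Weak noise makes the waiting time dominant, and strong noise disturbs the refractory stage. There are analytical treatments for two-dimensional excitable and bistable systems [8], where the coherence can become perfect in suitable limits [9,10]. For the chaotic Chua circuit, Palenzuela et al. [11] and Calvo et al. [4] observed that the jumps between a single scroll and its mirror image are most regular at an intermediate noise level. They also noticed that after a jump the orbit starts near the centre of the scroll. Their analytical explanation [11] replaces the attractors by two limit cycles with an assumed jump probability per turn. Switching between chaotic attractors is still studied experimentally [12], but we know of no proof of coherence resonance for the Chua equations, and of no result on how regular the jumps can be.

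In this paper we give such a proof, and show that the jumps can be as close to periodic as one wishes. We turn the observation about the centre of the scroll into a long refractory stage, whose fluctuations can be calculated. Our parameter regime is close to Brown's sign-function version of the circuit [13], but the diode remains continuous. The orbits graze its central segment, and we describe them by a return map in the spirit of [14,15].

The circuit [16], with the noise placed as in [4,11], obeys

$$\dot x=\alpha\,(y-h(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y+D\xi(t), \tag{1}$$

where $\xi=\dot W$ is standard Gaussian white noise. We choose

$$\alpha=5,\qquad \beta=8-\frac{16}{\pi}a\eta^2,\qquad h(x)=\frac{x-\mathrm{sat}(x/\eta)}{5}, \tag{2}$$

with $\mathrm{sat}(r)=(|r+1|-|r-1|)/2$. This is the usual diode, in units that put the outer equilibria at $x=\pm1$ and the breakpoints at $x=\pm\eta$. The parameter $\eta$ is small, and $a>0$ is the bifurcation parameter. As shown below, oscillations around the outer equilibria grow at the rate $\delta=a\eta^2/\pi+O(\eta^4)$.

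**THEOREM 1.** *Let $D=0$. There is $a_c\in(1,2)$ with the following property. If $I\subset(0,a_c)$ is a compact interval and $\eta$ is small, then for all $a\in I$ the circuit has an attracting set in $x>0$ and its mirror image in $x<0$. One can choose $I$ so that, for every small $\eta$ and a set of $a\in I$ of positive Lebesgue measure, each attracting set carries a physical Sinai–Ruelle–Bowen (SRB) measure, with a positive Lyapunov exponent.*

To quantify the regularity we use the two indicators of [4]. The signal $u(t)$ becomes $-1$ when $x$ reaches $-\eta$, and $+1$ when $x$ reaches $\eta$. Each change of $u$ is a *jump*. We start the circuit in the trapping region (12) of one attracting set, and record the $N$ residence times $T_1,\dots,T_N$ that follow the first jump. Their standard deviation divided by their mean is $R_N$. The minimum over $t$ of the average of $u(t')u(t'+t)$ over the record is $C_{\min}$. We use finite records, as an experiment does, and assume no stationary state.

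Define the reduced noise level $\chi=5D/(8\sqrt\delta)$, which is of order $D/\eta$, and put $\mathcal R(\chi)=\sqrt{V(\chi)}/m(\chi)$, where

$$m=\int_{1/(8\chi^2)}^{1/\chi^2}\frac{1-e^{-Y}}{2Y}\,dY,\qquad V=\int_{1/(8\chi^2)}^{1/\chi^2}\frac{e^{-Y}}{Y}\int_0^Y\frac{\cosh Y'-1}{Y'}\,dY'\,dY. \tag{3}$$

**THEOREM 2.** *Let $a=a(\eta)$ lie in any fixed compact interval $I\subset(0,a_c)$, and let $D=\eta^{p+o(1)}$ with $p>0$. All limits are in probability, first as $\eta\to0$ and then as $N\to\infty$.*

*(a) If $p>2$, then $R_N\ge R_0$ with probability tending to one, where $R_0>0$ depends only on $I$.*

*(b) If $p<2$, then $R_N/\mathcal R(\chi)\to1$. In particular, for $1<p<2$,*

$$R_N\sim\frac{\sqrt{14}}{\ln 8}\,\chi=\eta^{\,p-1+o(1)}\to0,\qquad \delta T_l\to\tfrac12\ln8,\qquad C_{\min}\to-1,$$

*whereas $R_N\to3/\sqrt{14}$ for $p<1$.*

Thus $R_N$ has a minimum at intermediate noise, and the minimum is below $\eta^{1-\varepsilon}$ for any fixed $\varepsilon>0$. Since $a$ may depend on $\eta$, this includes the chaotic parameters of Theorem 1. In the proofs $L=\ln(1/\eta)$, and $c,C$ denote positive constants independent of $\eta$.

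We begin with coordinates adapted to the right-hand scroll. Let $\phi=1-\mathrm{sat}(x/\eta)$, which lies in $[0,2]$ and vanishes for $x\ge\eta$. Eliminating $y$ and $z$ gives

$$P(\partial_t)x=Q(\partial_t)(1-\phi)+5D\xi,\qquad Q(k)=k^2+k+\beta,\quad P(k)=(k+1)Q(k)-5k. \tag{4}$$

At $\beta=8$ we have $P=(k+2)(k^2+4)$, and the root $2i$ has derivative $(-1+3i)/16$ with respect to $\beta$. So the roots are $-\lambda$, $\mu=\delta+i\omega$ and $\bar\mu$, where $\lambda,\omega=2+O(\eta^2)$ and $\delta$ is as stated. Partial fractions give affine coordinates $w\in\mathbb C$, $s\in\mathbb R$ with

$$x=1-\mathrm{Re}\,w-s,\qquad \dot w=\mu w-\kappa\phi+\nu D\xi,\qquad \dot s=-\lambda s+\kappa_0\phi-\nu_0D\xi. \tag{5}$$

Up to errors $O(\eta^2)$, the coefficients are

$$\kappa=-\frac{2Q(\mu)}{P'(\mu)}=\frac{1+3i}{4},\quad \nu=-\frac{10}{P'(\mu)}=\frac{5(1+i)}8,\quad \kappa_0=\frac{Q(-\lambda)}{P'(-\lambda)}=\frac54,\quad \nu_0=\frac5{P'(-\lambda)}=\frac58 .$$

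The mirror symmetry is $(w,s)\mapsto(2\kappa/\mu-w,\ 2\kappa_0/\lambda-s)$.

A hat denotes the solution of (5) with $\phi=0$ and the same initial state and noise. Then

$$x(t)=\hat x(t)-\int^t G(t-t')\phi(t')\,dt',\qquad G(t)=\kappa_0e^{-\lambda t}-\mathrm{Re}(\kappa e^{\mu t}),\quad G(0)=1. \tag{6}$$

The *noise size* $\mathcal N$ of a time interval is $D$ times the oscillation of $W$ on it. On bounded intervals the noise changes $\hat w$ and $\hat s$ by $O(\mathcal N)$. The same holds for $\hat x$ and its first two derivatives, because $P$ has degree three.

A *turn* starts when $w$ is real and $w\le-1/4$, at least three time units after the previous start. Its noise size is measured over the next four time units. A *contact* is a time interval in which $|x|<\eta$, and it is *long* if it lasts more than $\eta L^2$.

Consider a turn with $\big||w|-1\big|+|s|+\mathcal N\le\eta^c$, where $w$ and $s$ are the starting values. Let $t_0$ be its starting time plus $\pi/\omega$. Then $\hat x=1-\cos2(t-t_0)+O(\eta^c)$ in the $C^2$ norm. Hence $\hat x$ has a single minimum, at a time $t_*$ near $t_0$. We write its value as $\eta-\eta^2\hat v$ and call $\hat v$ the *depth*. The *kick* is $j=\eta^{-2}\int\phi\,dt$.

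The kick will be described by a function $K$. Set $K(v)=0$ for $v\le0$. For $0<v<2$ define $\tau_0,\tau_1>0$ and $K$ by

$$v=2\tau_0^2,\qquad (1+\tau_1)e^{-\tau_1}=(1-\tau_0)e^{\tau_0},\qquad K(v)=2(\tau_1^2-\tau_0^2). \tag{7}$$

Differentiation gives $K'=(\tau_0+\tau_1)/(1-\tau_0)$. Therefore $\tau_1>\tau_0$ and $K''>0$ on $(0,2)$, and $K,K'\to\infty$ as $v\to2$.

**LEMMA 1.** *In such a turn the following holds for small $\eta$.*

*(i) If $\hat v\le0$, there is no contact.*

*(ii) If $\hat v\ge3$, there is a jump. The whole contact lies within $\eta\sqrt{\hat v}+2\eta L$ of $t_*$.*

*(iii) If $0<\hat v<3$ and the first contact is not long, it lies within $2\eta L^2$ of $t_*$. Either it ends in a jump, or it is the only contact and $j\le3L^4$.*

*(iv) Fix $\varepsilon>0$. If $\hat v\le2-\varepsilon$, there is no jump and $j=K(\hat v)+o(1)$. If $\hat v>2-\varepsilon$ and there is no jump, then $j\ge K(2-\varepsilon)-o(1)$.*

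*Proof.* Part (i) is immediate. In the window $|t-t_*|\le1/L$ put $t-t_*=\eta\tau$ and $\eta-x=\eta^2\zeta$. Until a jump we have $\phi=\eta\zeta_+$, where $\zeta_+=\max(\zeta,0)$, and (6) becomes

$$\zeta(\tau)=\hat v-2\tau^2(1+o(1))+\int^\tau(1+o(1))\,\zeta_+(\tau')\,d\tau'. \tag{8}$$

The kernel is positive. By Picard iteration, $\zeta$ lies between the solutions obtained by giving the two factors $1+o(1)$ their extreme values. These are slightly rescaled solutions of (8) without error terms.

For $\hat v=2\tau_0^2$, the solution without error terms vanishes at $-\tau_0$. While positive, it equals

$$4\left[1+\tau-(1-\tau_0)e^{\tau+\tau_0}\right].$$

If $\tau_0<1$, it returns to zero at $\tau_1$ and stays negative, and its positive part has integral $K(\hat v)$. If $\tau_0>1$, it grows exponentially. In particular, for $\hat v=3$ the lower solution reaches $2/\eta$, which means a jump, before $\tau=2L$. Comparison gives (ii) and (iv).

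In (iii) the contact starts at some $\tau\in(-2,0)$, and $\zeta$ stays positive until $\tau=0$. If the contact ends without a jump at $\tau_e$, then $0<\tau_e\le L^2$. Setting $\zeta=0$ in (8) gives $j\le3\tau_e^2$. Afterwards (6) gives $d\zeta/d\tau\le-3\tau+C\eta j<0$, so there is no second contact in the window. Outside it $\hat x-\eta\ge c/L^2$, which the kick cannot compensate. ∎

We can now write the return map. At the start of a turn define

$$\eta^2U=|w|e^{\pi\delta/\omega}-1+\eta,\qquad \eta^2S=s\,e^{-\pi\lambda/\omega},\qquad v=U+S.$$

Suppose that $|U|,|S|\le L^5$ and $\mathfrak n=\mathcal N/\eta^2\le L$, and that the turn has neither a jump nor a long contact. Then $\hat v=v+O(\mathfrak n)+o(1)$. The kick is delivered when the phase of $w$ is $O(\eta L^2)$. By (5) it lowers $|w|$ by $\eta^2j/4$ and raises $s$ by $5\eta^2j/4$, up to $o(\eta^2)$. Put $b=e^{-2\pi}$ and $g=(1-5b)/4$. With errors $O(\mathfrak n)+o(1)$, the next turn starts at

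$$U'=U+a-\frac j4,\qquad S'=b\Big(S+\frac{5j}4\Big),\qquad v'=v+a-gj-(1-b)S. \tag{9}$$

*Proof of Theorem 1.* Without noise, (9) converges on compact subsets of $v<2$ to

$$v'=F(v)+a-(1-b)S,\qquad S'=b\Big(S+\frac{5K(v)}4\Big),\qquad F(v)=v-gK(v). \tag{10}$$

The concave function $F$ has its maximum $F_*$ at the point $v_*$ where $K'=1/g<4.1$. Since $K'(1)>2/(\sqrt2-1)>4.8$, we have $0<F_*<v_*<1$. We set $a_c=2-F_*$.

Fix $\varepsilon>0$ so small that, with $K_\varepsilon=K(2-\varepsilon)$,

$$a+3\varepsilon\le a_c\ \text{ for all } a\in I,\qquad gK_\varepsilon\ge3. \tag{11}$$

The trapping region is

$$\mathcal T=\{U\ge-2K_\varepsilon,\ \ -\varepsilon\le S\le K_\varepsilon,\ \ U+S\le2-\varepsilon\}. \tag{12}$$

On $\mathcal T$, the map (10) gives $v'\le2-2\varepsilon$ and $-b\varepsilon\le S'\le9bK_\varepsilon/4$. If $v\le0$, then $U'=U+a$. If $v>0$, then $U>-K_\varepsilon$ and so $U'>-5K_\varepsilon/4$. Thus $\mathcal T$ is mapped into its interior. This remains true for small $\eta$, and even for noise with $\mathfrak n\le\varepsilon_0$, if the constant $\varepsilon_0$ is small enough. We call such turns *gentle*. Along the trapped orbits $x\ge\eta-O(\eta^2)>0$, which proves the first assertion.

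To find chaos we rescale the map near its fold, as is done near homoclinic tangencies [17]. For $v<2$ and $v\ne0$, a contact is either absent or begins and ends transversally. In the variables $\tau$, $\eta^{-2}(we^{-\mu(t-t_0)}-1+\eta)$ and $\eta^{-2}s$, the equations on either side of $\zeta=0$ are analytic in $a$ and $\eta$, including at $\eta=0$. So away from $v=0$ the convergence to (10) holds with all derivatives in $(v,S,a)$.

Put $a=a_c-\Delta$. As $\Delta\to0$, (7) gives $\tau_1\sim\ln(1/\Delta)$ at $v=2-\Delta$. Hence, at this point,

$$K\sim2\ln^2(1/\Delta),\qquad K'\sim4\Delta^{-1}\ln(1/\Delta),\qquad K^{(l)}=O\big(\Delta^{-l}\ln(1/\Delta)\big).$$

As long as $v_2,\dots,v_{l-1}$ are negative, the iterates of (10) satisfy

$$U_l=v_1-S_1+(l-1)a-\frac{K(v_1)}4,\qquad S_l=b^{l-1}\Big(S_1+\frac{5K(v_1)}4\Big). \tag{13}$$

The point $(v,S)=(v_*,0)$ has $v_1=2-\Delta$. By continuity, for each large $n$ there is $\Delta_n$ for which the first formula gives $U_n=v_*$. Moreover $\Delta_n\to0$, and $n$ is of order $\ln^2(1/\Delta_n)$. Then $U_l=v_*-(n-l)a$ and $S_l=b^{l-1}(5na+O(1))$. Since $v_*<1<a$ and $5b<1/2$, the $v_l$ are indeed negative for $2\le l<n$.

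Let $\ell=1/K'(2-\Delta_n)$ and put

$$v=v_*+\ell X,\qquad S=\ell^3Y,\qquad a=a_c-\Delta_n+\ell^2A.$$

Then $v_1=2-\Delta_n+\ell^2[A-gK''(v_*)X^2/2+O(\ell)]$. We have $n\ell\to0$ and $\ell^3K''(2-\Delta_n)\to0$, and $b^n$ is smaller than every power of $\Delta_n$. Taylor expansion of (13) therefore shows that the $n$-th iterate converges, in $C^2$ on bounded sets of $(X,Y,A)$, to

$$(X,Y)\mapsto\Big(\frac{gK''(v_*)}8X^2-\frac{5bK'(v_*)}4X-\frac A4,\ 0\Big).$$

Affine changes of $X$ and $A$ turn this into $(X^2+A,0)$.

We now apply Berger's version [18] of the Benedicks–Carleson theorem [19]: if $\Psi$ has sufficiently small $C^2$ norm, the map $(X,Y)\mapsto(X^2+A,0)+\Psi(X,Y,A)$ has a physical SRB measure for a set of $A$ near $-2$ of positive Lebesgue measure. We fix $n$ large and then take $\eta$ small. The true return map has this form on a large box, and $\Psi$ can be cut off outside the box without affecting bounded orbits. The box lies in $\mathcal T$, and the corresponding values of $a$ lie in a compact subinterval of $(0,a_c)$. ∎

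Before adding noise we need to know where a jump leads. The jumps in Lemma 1 occur near $(w,s)=(1,0)$. The mirror image of this point is, up to $O(\eta^2)$,

$$(w_e,s_e)=\Big(-\frac{1+i}4,\ \frac54\Big),\qquad \rho=|w_e|=\frac1{\sqrt8}.$$

Since $\rho<1$, the orbit lands well inside the other scroll. After each jump we apply the mirror symmetry. We call a state with $x=\eta$ an *entrance state* if it lies within $L^2\sqrt D+\eta L^3$ of $(w_e,s_e)$.

From an entrance state, and for noise sizes $O(\eta^c)$, the function $\hat x$ is $C^1$-close on bounded intervals to

$$f(t)=1+\tfrac14(\cos2t-\sin2t)-\tfrac54e^{-2t}.$$

Here $f(0)=0$, $f'>0.2$ on $[0,1/2]$, and $f>0.18$ for $t\ge1/2$. So no contact occurs until $|w|$ has come close to $1$. This takes a time at least $\eta^{-c}$, by which the initial value of $s$ is forgotten. This is the refractory stage.

*Proof of Theorem 2(b).* Start a residence at an entrance state, with $w(0)=w_0$. With probability tending to one, every unit interval before time $\eta^{-3}$ has $\mathcal N\le DL$. We work on this event. Until the first contact $w=\hat w$, and

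$$e^{-i\omega t}\hat w(t)=e^{\delta t}\,[w_0+\chi M(\delta t)],\qquad M(\theta)=\frac{8\nu\sqrt\delta}{5}\int_0^{\theta/\delta}e^{-\mu t}\,dW. \tag{14}$$

The process $M$ is a Gaussian martingale with $E|M(\theta)|^2\to1-e^{-2\theta}$ and $EM(\theta)^2=O(\delta)$. By the martingale central limit theorem [20], it converges in law on bounded intervals to $\int_0^\theta e^{-\theta'}dB$, where $B$ is a standard planar Brownian motion. Equation (14) also shows that $|\hat w|>2$ at $\delta t=L^2$ with probability tending to one. So a contact occurs before time $\eta^{-3}$.

When $|w|$ is near $1$ it changes by $O(DL)$ per turn, and $s=O(DL)$. At the first contact, therefore, both $|\hat w|$ and its running maximum equal $1-\eta+O(DL)$, and $\eta^2\hat v\le CDL$.

We claim that this first contact has $\hat v\ge3$ with probability tending to one. Consider a turn that starts before the first contact with $|w|=1-\eta+O(DL)$. Given its starting state, $d=\eta-\hat x(t_0)$ is Gaussian with variance of order $D^2$ and mean at least $-CDL$. Since $\dot{\hat x}(t_0)=O(DL)$,

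$$d\le\eta^2\hat v\le d+CD^2L^2 .$$

Put $d_1=3\eta^2+D^2L^3$. Then $0<\hat v<3$ implies $|d|\le d_1$, while $d>d_1$ forces a contact. The Gaussian density at a point $r$ is at most $C(1+r_+)$ times its tail beyond $r$. Hence

$$\Pr(|d|\le d_1)\le\frac{CLd_1}{D}\,\Pr(d>d_1).$$

The events on the right can occur only in the turn of the first contact. Their probabilities, summed over the turns, are at most one. Since $Ld_1/D\to0$ for $0<p<2$, the claim follows.

By Lemma 1(ii), the first contact ends in a jump after a time $O(\sqrt{DL}+\eta L)$, and it produces an entrance state. The residence time $T$ thus satisfies

$$|\hat w(T)|=1+O(\eta+DL),\qquad \max_{t\le T}|\hat w(t)|=1+O(\eta+DL). \tag{15}$$

The same argument, started in $\mathcal T$, shows that the very first jump produces an entrance state. By passing to subsequences we may assume that $\chi$ has a limit in $[0,\infty]$.

Suppose first that the limit is finite and positive. The process (14), with $\theta=\delta t$, converges to the diffusion $dZ=Z\,d\theta+\chi\,dB$ started at $|Z|=\rho$. This diffusion crosses the unit circle as soon as it reaches it. By (15), $\delta T$ converges in law to the hitting time of that circle.

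The variable $Y=|Z|^2/\chi^2$ has generator $\mathcal L=2e^{-Y}\partial_Y\,Ye^Y\partial_Y$. As functions of the initial $Y$, the mean and variance of the hitting time solve

$$\mathcal Lm=-1,\qquad \mathcal LV=-4Y(m')^2 .$$

Both are regular at $Y=0$ and vanish at $Y=\chi^{-2}$. Integration gives

$$m'=-\frac{1-e^{-Y}}{2Y},\qquad (Ye^YV')'=-\frac{\cosh Y-1}{Y},$$

and evaluation at $Y=\rho^2/\chi^2$ gives (3).

Suppose next that $\chi\to\infty$. On the time scale $(\chi^2\delta)^{-1}$, which tends to infinity, the process (14) converges to planar Brownian motion. So $\chi^2\delta T$ converges to the Brownian exit time from the unit disc. This has mean $(1-\rho^2)/2$ and variance $(1-\rho^4)/8$. Its coefficient of variation is $3/\sqrt{14}$, which is also the limit of $\mathcal R$ at infinity.

Suppose finally that $\chi\to0$. Then (14) and (15) give $\delta T\to\theta_0=\ln(1/\rho)$. Because $p<2$, the errors in (15) and the distance $|w_0-w_e|$ are all $o(\chi)$. Taking the logarithm of the modulus in (14), we obtain

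$$\delta T=\theta_0-\chi\,\mathrm{Re}\,\frac{M(\theta_0)}{w_e}+o(\chi)$$

in probability. So $(\delta T-\theta_0)/\chi$ is asymptotically a centred Gaussian with variance $(1-\rho^2)/(2\rho^2)=7/2$. The coefficient of variation is asymptotic to $\chi\sqrt{7/2}/\theta_0=\chi\sqrt{14}/\ln8$. This agrees with (3), which gives $m\to\theta_0$ and $V\sim7\chi^2/2$.

All these limits are uniform over entrance states. By the strong Markov property, the normalized $T_1,\dots,T_N$ converge to independent variables with the laws just found. The law of large numbers gives the statements about $R_N$. When $\chi\to0$, we have $u(t'+\theta_0/\delta)=-u(t')$ outside a vanishing fraction of the record. Hence $C_{\min}\to-1$. ∎

For weak noise the orbit makes very many contacts before it jumps, and some come close to the dividing depth $\hat v=2$. We must show that long contacts can be ignored. Put $\Lambda=\eta^4/D^2$, which grows like a power of $1/\eta$ when $p>2$.

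**LEMMA 2.** *Let $p>2$. Given any state at which a contact starts from $x=\eta$,*

$$\Pr(\text{the contact is long})\le\frac{2}{\lfloor L\rfloor}\Pr(\text{it ends in a jump})+e^{-L\Lambda}.$$

*Proof.* Let the contact start at time $0$. For $|x|<\eta$ the system is linear, with characteristic polynomial $P-Q/\eta$. One root is $1/\eta+O(1)$ and the other two are bounded. The impulse response from $\xi$ to $x$ is therefore $5D$ times the convolution of $e^{(1/\eta+O(1))t}$ with a function $t+O(t^2)$. It is nonnegative on $[0,\eta L^2]$, and at least $cD\eta^2e^{L^2}$ on the last subinterval of length $\eta$.

Subtract a constant $\vartheta>0$ from $\xi$ during $[0,\eta]$. This lowers the linear solution $x$ throughout $[0,\eta L^2]$. Choose $\vartheta$ so that its final value is lowered by exactly $3\eta$. Then $\vartheta\le e^{-L^2/2}$.

Let $E$ be the set of noise paths giving a long contact. Let $E_l$ be its translate by $l$ such shifts, for $1\le l\le L$. On $E_l$ the linear solution stays below $\eta$ and ends in $(-\eta,\eta)-3l\eta$. So the $E_l$ are disjoint, and on each of them the contact ends in a jump.

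The Cameron–Martin density of each translation is at least $1/2$ when $|W(\eta)-W(0)|\le e^{L^2/4}$. This inequality fails with probability less than $e^{-L\Lambda}$. Hence $\Pr(E_l)\ge(\Pr(E)-e^{-L\Lambda})/2$, and summing over $l$ proves the lemma. ∎

*Proof of Theorem 2(a).* Start at an entrance state or in $\mathcal T$. Reduce $\varepsilon_0$ if necessary, so that $|w|$ gains at least $c\eta^2$ in each gentle turn of the refractory stage. Call a unit interval *rough* if its noise size exceeds $\varepsilon_0\eta^2/5$. Different unit intervals are independent, and each is rough with probability at most $e^{-2q\Lambda}$, for some $q>0$ depending only on $I$.

Let $H=e^{\Lambda\sqrt L}$. By union bounds, the following hold with probability tending to one:

- No interval before time $e^{q\Lambda}$ is rough.
- Before time $H$, every unit interval has $\mathcal N\le L\eta^2/5$.
- Before time $H$, any $L^{10}$ consecutive unit intervals contain at most $L$ rough ones.

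We work on this event. The orbit enters $\mathcal T$ within time $C\eta^{-2}$ and stays there while the turns are gentle. Thus $T\ge e^{q\Lambda}/2$.

We next follow the orbit until time $H$, the jump, or the first long contact, whichever comes first. We claim that $|U|,|S|\le L^5$ at the start of every turn. This follows by induction from (9). By Lemma 1, $0\le j\le3L^4$, which gives $-CL\le S\le CL^4$. The absence of a jump gives $\hat v<3$, and so $U\le CL$. A kick needs $U\ge-CL^4$, and it lowers $U$ by at most $L^4$. Below that level $U$ gains at least $a/2$ in each gentle turn and loses at most $CL$ in each of the others. The bound on the number of rough intervals then gives $U\ge-CL^4$, with a larger $C$.

In particular there is at most one contact per turn. Only one contact of the residence can end in a jump. Summing Lemma 2 over the contacts, the probability that we stop at a long contact is at most $2/\lfloor L\rfloor+He^{-L\Lambda}$, which tends to zero. We exclude this event too.

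The orbit now visits $\mathcal T$ in every time window of length $L^{10}$ until it jumps. Indeed, such a window contains $L^8$ consecutive gentle turns. After $L$ of them, (9) gives $S\ge-\varepsilon/2$. By Lemma 1(iv) and (11), every gentle turn without a jump has

$$v-gj\le\max(F_*,\,3-gK_\varepsilon)+O(\varepsilon_0)=F_*+O(\varepsilon_0).$$

So the following turns have $v\le2-2\varepsilon$ and $j\le K_\varepsilon+o(1)$. After $L$ more turns, $S\le K_\varepsilon$. From then on the orbit can be outside $\mathcal T$ only if $U<-2K_\varepsilon$. In that case $U$ gains at least $a/2$ per turn, and the orbit enters $\mathcal T$ within $CL^5$ turns.

At each visit to $\mathcal T$, the Gaussian variable $\eta-\hat x(t_0)$ exceeds $3\eta^2$ with probability at least $e^{-C\Lambda}$. This produces a jump. Hence, with probability tending to one,

$$e^{q\Lambda}/2\le T\le e^{2C\Lambda}\ll H,$$

and Lemma 1 shows that the jump leads to an entrance state.

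It remains to show that $T$ cannot concentrate around one value. We use Nummelin's splitting [21]. Cover $\mathcal T$ by $n$ cells of diameter $r$. Half a time unit after the start of a turn, the hatted state is Gaussian with covariance $D^2\Sigma$. The matrix $\Sigma$ is uniformly positive definite, because $\nu,\nu_0\ne0$ and the three roots of $P$ stay distinct. For starting points in one cell, the means differ by $O(r\eta^2)$.

Let $\Pi_k$ be this Gaussian law for one chosen point of cell $k$, conditioned on its ellipsoid of one standard deviation. The Gaussian law from any point of the cell is at least $e^{-Cr^2\Lambda}\Pi_k$. Given an endpoint in the ellipsoid, the path stays within $O(\eta^2)$ of the noiseless one, apart from Gaussian fluctuations of order $D$. So it makes no contact, with probability above $1/2$.

Choose $r$, and hence $n$, depending only on $I$, so that the true law is at least $e^{-q\Lambda/4}\Pi_k$. At each visit to cell $k$ we can then declare a *renewal of type $k$* with probability $e^{-q\Lambda/4}$. After a renewal the state has law $\Pi_k$, independently of the past.

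Put $\gamma=1/(5n+5)$. We claim that for small $\eta$, every entrance state and every $\bar t>0$,

$$\Pr(|T-\bar t|>\gamma\bar t)\ge\gamma. \tag{16}$$

Suppose that this fails along a sequence $\eta\to0$. Then $e^{q\Lambda}/4\le\bar t\ll H$. Consider the $n+1$ times $t_l=l\bar t/(2n+2)$, for $1\le l\le n+1$. Since the visits to $\mathcal T$ are frequent, the first renewal after $t_l$ occurs before the jump, and within time $e^{q\Lambda/2}=o(\bar t)$, with probability at least $1-\gamma-o(1)$. For some type $k_l$, this happens with that type with probability at least $1/(2n)$.

Conditioned on the latter event, $|T-\bar t|>\gamma\bar t$ has probability at most $2n\gamma<1/2$. So the time to jump from $\Pi_{k_l}$ lies, with probability above $1/2$, in the interval with centre $\bar t-t_l$ and half-width $(\gamma+o(1))\bar t$. These $n+1$ intervals are disjoint, since their centres are $2.5\gamma\bar t$ apart. But two of the types $k_l$ must coincide. This contradiction proves (16).

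Finally, apply (16) to $T_{2l}$, conditionally on the past, with $\bar t=T_{2l-1}$. With probability tending to one, at least $\gamma N/4$ pairs satisfy $|T_{2l}-T_{2l-1}|>\gamma T_{2l-1}$. In each such pair, one member differs from the sample mean by more than $\gamma/3$ times that mean. By Chebyshev's inequality there are at most $9NR_N^2/\gamma^2$ such members. Therefore $R_N\ge R_0=\gamma^{3/2}/6$. ∎

In conclusion, the coherence resonance observed in the chaotic Chua circuit is a provable property of its equations, and chaos puts no positive lower limit on the irregularity of the jumps. For $\eta^2\ll D\ll\eta$, on the power-law scale of Theorem 2, the noise removes the waiting time on the attractor but hardly disturbs the outward spiral that follows each jump. The signal then approaches a square wave whose half-period, $\ln8/(2\delta)$, does not depend on the noise. For larger noise the loss of coherence follows the curve (3).

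The result is asymptotic in $\eta$, so it gives no quantitative prediction for the diode of [4], which has $\eta=2/3$. We have not treated the crossover $p=2$, and we have not shown that $R_0$ can be taken equal to the Poisson value $1$. Periodic forcing is not considered here.

## References

1. R. Benzi, A. Sutera and A. Vulpiani, *J. Phys. A* **14**, L453 (1981).
2. L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, *Rev. Mod. Phys.* **70**, 223 (1998).
3. V. S. Anishchenko, M. A. Safonova and L. O. Chua, *Int. J. Bifurcation Chaos* **2**, 397 (1992).
4. O. Calvo, I. Gomes, C. R. Mirasso and R. Toral, *AIP Conf. Proc.* **622**, 427 (2002); arXiv:cond-mat/0107468.
5. W. Korneta, I. Gomes, C. R. Mirasso and R. Toral, *Physica D* **219**, 93 (2006).
6. Hu Gang, T. Ditzinger, C. Z. Ning and H. Haken, *Phys. Rev. Lett.* **71**, 807 (1993).
7. A. S. Pikovsky and J. Kurths, *Phys. Rev. Lett.* **78**, 775 (1997).
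8. B. Lindner and L. Schimansky-Geier, *Phys. Rev. E* **61**, 6103 (2000).
9. C. B. Muratov, E. Vanden-Eijnden and W. E, *Physica D* **210**, 227 (2005).
10. R. E. L. DeVille, E. Vanden-Eijnden and C. B. Muratov, *Phys. Rev. E* **72**, 031105 (2005).
11. C. Palenzuela, R. Toral, C. R. Mirasso, O. Calvo and J. D. Gunton, *Europhys. Lett.* **56**, 347 (2001).
12. *Noise-activated switching between chaotic attractors in a Kerr parametric oscillator*, arXiv:2612.33780 (2026).
13. R. Brown, *IEEE Trans. Circuits Syst. I* **40**, 878 (1993).
14. A. B. Nordmark, *J. Sound Vib.* **145**, 279 (1991).
15. D. J. W. Simpson, S. J. Hogan and R. Kuske, *Stochastic regular grazing bifurcations*, arXiv:1207.2703 (2012).
16. L. O. Chua, M. Komuro and T. Matsumoto, *IEEE Trans. Circuits Syst.* **33**, 1072 (1986).
17. J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press (1993).
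18. P. Berger, *Abundance of non-uniformly hyperbolic Hénon-like endomorphisms*, arXiv:0903.1473, Main Theorem.
19. M. Benedicks and L. Carleson, *Ann. Math.* **133**, 73 (1991).
20. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley (1986), Theorem 7.1.4.
21. E. Nummelin, *Z. Wahrsch. verw. Gebiete* **43**, 309 (1978).
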